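\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\O{\mathcal O}
\def\L{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
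\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title[Non-big Ulrich vector bundles in higher dimension]{On the classification of non-big Ulrich vector bundles in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the non-big Ulrich vector bundles of rank $r$ on smooth $n$-folds of any Picard number, when $n \le 6$ and, in every dimension, when $r \ge n-4$. The variety is fibered in linear spaces or quadrics, and the restriction of the bundle to a general fiber belongs to an explicit list. We also describe globally the non-big Ulrich bundles with big determinant on fourfolds.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth irreducible $n$-dimensional variety $X \subseteq \P^N$ over $\mathbb C$ and an Ulrich bundle $\E$ of rank $r$ on it, so that $\E(-1), \ldots, \E(-n)$ have no cohomology (see \cite{es,b}). Such a bundle is globally generated. It fails to be big exactly when the numerical dimension $\nu(\E)$ of $\O_{\P(\E)}(1)$ is at most $n+r-2$.

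Lopez and Sierra \cite{ls} showed that the fibers of the tautological morphism of $\P(\E)$ are linear subspaces of $X$. Non-big Ulrich bundles were classified for $n \le 3$ in \cite{lo,lm}, and almost completely for $n=4$ by Lopez, Mu\~noz and Sierra \cite[Thm.~1]{lms1}, who go through the cases of adjunction theory. In higher dimension there are results when $X$ is a quadric or $\nu(\E) \le \frac n2+r-1$ \cite{lms2}, and when $c_1(\E)^4=0$ \cite{blv}. Recently Lopez and Takahashi \cite[Thm.~1]{lt} proved that linear spaces and quadrics are the only varieties of Picard number one carrying a non-big Ulrich bundle.

For arbitrary Picard number, the lines contracted in $\P(\E)$ define a fibration on $X$ whose general fiber $F$ has Picard number one. By a \emph{fibration} we mean a proper morphism, defined on a dense open subset of $X$, with connected fibers of positive dimension; we allow $F=X$. The difficulty is that $\E_{|F}$ need not be Ulrich, so that \cite{lt} does not apply to it. We get around this by studying the linear sections of $X$ spanned by trees of lines of $F$ (Lemma \ref{vert} and Proposition \ref{rank}).

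Below, $\cS, \cS', \cS''$ are the Ulrich spinor bundles on the smooth quadric $Q_m$. We denote by $\U$ the tautological rank $3$ subbundle on $Q_6$, viewed as the variety of planes in $Q_5$.

\begin{bthm}
\label{main}
Let $X \subseteq \P^N$ be a smooth irreducible variety of dimension $n$ and let $\E$ be a rank $r$ Ulrich bundle on $X$. Assume that
$$n \le 6, \quad \hbox{or} \quad r \ge n-4, \quad \hbox{or} \quad \nu(\E) \le 2r+2.$$
Then $\E$ is not big if and only if $X$ has a fibration whose general fiber $F$ is a linear space or a quadric, and $\E_{|F}$ is the quotient of one of the following bundles by a trivial subbundle, possibly zero.

If $F=\P^m$, with $s \ge 0$ arbitrary:
\begin{itemize}
\item[(i)] $T_{\P^m}(-1)^{\oplus a} \oplus \O^{\oplus s}$, with $0 \le a \le m-1$.
\item[(ii)] $\Omega_{\P^m}(2) \oplus \O^{\oplus s}$, with $m \ge 3$.
\item[(iii)] $\Omega^{m-2}_{\P^m}(m-1) \oplus \O^{\oplus s}$, with $m \ge 5$ odd.
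\end{itemize}

If $F=Q_m$:
\begin{itemize}
\item[(iv)] A spinor bundle, with $m \in \{3,4,5,6,10\}$; or $\cS' \oplus \cS''$, with $m=4$; or one of $(\cS')^{\oplus 2}, (\cS'')^{\oplus 2}$, with $m=6$.
\item[(v)] $\Lambda^2 \U^*$, with $m=6$.
\end{itemize}
\end{bthm}

Each of the bundles (i)--(v) occurs, see Examples \ref{ex1} and \ref{ex2}. Case (v) first appears on a sevenfold and has no analogue in the list of \cite{lms1}.

On a scroll over a curve we can recover $\E$ itself, with no assumption on $r$. We call a sheaf \emph{acyclic} if all its cohomology groups vanish; the zero sheaf is allowed.

\begin{bcor}
\label{scroll}
Let $p : X=\P(\F) \to B$ be a linear $\P^m$-bundle over a smooth curve. A bundle $\E$ on $X$ is Ulrich, with non-big restriction to a general fiber, if and only if there is an exact sequence
\begin{equation}
\label{ext}
0 \to \Omega^j_{X/B}(j+1) \otimes p^*\G \to \E \to p^*(\G' \otimes \det \F) \to 0
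\end{equation}
with $\G, \G'$ acyclic bundles and one of the following holds: $j=m-1$ and $\rk \G \le m-1$; $j=1$, $\rk \G=1$ and $m \ge 3$; $j=m-2$, $\rk \G=1$ and $m \ge 5$ is odd.
\end{bcor}

On fourfolds with $c_1(\E)^4>0$, cases (xii)--(xiv) of \cite[Thm.~1]{lms1} give necessary conditions on the restriction of $\E$ to the fibers. We obtain an equivalence.

\begin{bcor}
\label{four}
Let $X \subseteq \P^N$ be a smooth irreducible fourfold and let $\E$ be a bundle on $X$ with $c_1(\E)^4>0$. Then $\E$ is Ulrich and not big if and only if one of the following holds:
\begin{itemize}
\item[(i)] $X=Q_4$ and $\E$ is $\cS'$, $\cS''$ or $\cS' \oplus \cS''$.
\item[(ii)] $X=\P(\F)$ is a linear $\P^3$-bundle over a curve and $\E$ is as in \eqref{ext}, with $\G, \G'$ acyclic and $(j,\rk \G)=(1,1)$, $(2,1)$ or $(2,2)$.
\item[(iii)] $X=\P(\F)$ is a linear $\P^2$-bundle over a surface and $\E$ is as in \eqref{ext}, with $\G, \G'$ acyclic bundles and $j=\rk \G=1$. Moreover the induced extension $R^2p_*\E(-4)$ of $\G' \otimes \F^*$ by $\G \otimes \Lambda^2\F^*$ is acyclic.
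\item[(iv)] There are a rank $4$ bundle $\W$ on a smooth curve, a line subbundle $\mathcal M \subset \Lambda^2\W$ and a line bundle $\mathcal N$ such that $\W^* \otimes (\det \W)^{-2} \otimes \mathcal M \otimes \mathcal N^{-4}$ is acyclic. In the Grassmann bundle of rank $2$ quotients $\cQ$ of $\W$, the fourfold $X$ is the zero locus of $\mathcal M \to \det \cQ$, with $\O_X(1)=\det \cQ \otimes \mathcal N$ and $\E=\cQ_{|X}$.
\end{itemize}
\end{bcor}

In particular the null-correlation case, left open in \cite{lms1}, does not occur.

Two questions remain open. Theorem \ref{main} does not cover $2 \le r \le n-5$ with $\nu(\E)>2r+2$; there we only prove the restrictions in Propositions \ref{rank}, \ref{linear} and \ref{quadric}. Also, outside the two corollaries, we do not decide which quotients by nonzero trivial subbundles actually appear.

\section{Notation and basic facts about $0$-regular vector bundles}

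In this section $\E$ is a $0$-regular rank $r$ bundle on $X$, for instance an Ulrich bundle. We view $\P^N$ as the space of lines in a vector space $V$. We write $H$ for the hyperplane class, $\langle \ \rangle$ for linear spans and $T_xX \subseteq \P^N$ for embedded tangent spaces.

\begin{notation}
\label{not}
Let $\pi : \P(\E) \to X$ be the bundle of rank one quotients, $\xi$ its tautological class and $\varphi$ the morphism given by $|\xi|$. The module $\bigoplus_{j \ge 0}H^0(\E(j))$ has a linear presentation, which gives
$$W_1^* \otimes \O_{\P^N}(-1) \to W^* \otimes \O_{\P^N} \to \E \to 0, \qquad W=H^0(\E)^*.$$
We write the corresponding bilinear map $V \times W \to W_1$ as $(v,y) \mapsto v \cdot y$. Then $\P(\E)$ is the scheme $\{(x,y) : x \cdot y=0\}$. Thus, as in \cite[Thm.~2]{ls}, the fibers of $\varphi$ are the linear spaces $\Pi_y=\{x : x \cdot y=0\} \subseteq X$. The \emph{defect} of $\E$ is their general dimension $k=n+r-1-\nu(\E)$.
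\end{notation}

\begin{remark}
\label{std}
The following facts will be used freely.
\begin{itemize}
\item[(i)] For a globally generated bundle $\E$, the Segre class $s_j=\pi_*\xi^{r-1+j}$ satisfies $s_jH^{n-j}>0$ if $j \le \nu(\E)-r+1$, and vanishes otherwise. Hence bigness is unaffected by adding a trivial summand or dividing by a trivial subbundle.
\item[(ii)] If $\E$ is not big, then $H^0(\E(-1))=0$, as $\xi-H$ is negative on the fibers of $\varphi$.
\item[(iii)] A globally generated bundle with $c_1=0$ is trivial. On $\P^m$, one with $c_1=1$ is $\O(1) \oplus \O^{\oplus s}$ or $T_{\P^m}(-1) \oplus \O^{\oplus s}$ (see \cite{acm}).
\end{itemize}
\end{remark}

The first lemma is in the spirit of \cite[Lemma 3.2]{ls} and \cite{eghp}.

\begin{lemma}
\label{koszul}
Let $\Lambda \subseteq \P^N$ be a linear space.
\begin{itemize}
\item[(i)] If $w$ is an isolated point of $X \cap \Lambda$, the fiber $\E_w$ is spanned by sections of $\E$ that vanish at all other points of $X \cap \Lambda$.
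\item[(ii)] If a reduced curve $C$ is a union of irreducible components of $X \cap \Lambda$, then $H^1(\E_{|C}(-1))=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K$ be the Koszul complex on $X$ of the equations of $\Lambda$, tensored with $\E$. Its term of degree $-j$ is a sum of copies of $\E(-j)$, and it is exact off $X \cap \Lambda$. By $0$-regularity,
\begin{equation}
\label{K}
H^0(\E) \to \HH^0(K) \ \hbox{is onto and} \ \HH^q(K(-q))=0 \ \hbox{for} \ q \ge 1.
\end{equation}
In the derived category $K$ splits according to the connected components of its support, and (i) follows.

For (ii), let $\Gamma$ consist of one general point on each component of $C$. Near $\Gamma$ the support of $K$ has dimension one, and $C \setminus \Gamma$ is affine. So both maps
$$\HH^1_\Gamma(K(-1)) \to H^1_\Gamma(\E_{|C}(-1)) \to H^1(\E_{|C}(-1))$$
are onto. Their composition factors through $\HH^1(K(-1))=0$.
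\end{proof}

In the next two lemmas $F$ is a general fiber, of dimension $m$, of a fibration $f : X^\circ \to T$ on $X$, and $U \subseteq T$ is an affine neighborhood of $f(F)$. In order to apply Lemma \ref{koszul} on $F$, we have to compare linear sections of $X$ and of $F$. We do this with a ruled join, as in the proof of the connectedness theorem \cite[\S 3.3]{laz}.

\begin{lemma}
\label{vert}
Let $G \subseteq F$ be an irreducible closed subvariety and let $\Lambda$ be a linear space with $\dim \Lambda<\dim G$. For general $z \in G$, every irreducible component of $X \cap \langle \Lambda,z \rangle$ through $z$ is contained in $F$.
\end{lemma}
\begin{proof}
Denoting affine cones by hats, consider the projective scheme
$$J=\{[z,u] : z \in \widehat G, \ u \in \widehat \Lambda, \ z+u \in \widehat X\}.$$
It meets the linear space $\{u=0\}$, of codimension $\dim \Lambda+1$, in a copy of $G$. For general $z$, every component $J'$ of $J$ through $[z,0]$ contains $G$. It suffices to show that $[z,u] \mapsto [z+u]$ sends $J'$ to $F$, and we can assume that $J' \ne G$.

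The points of $J'$ where $z+u=0$ or $[z+u] \notin f^{-1}(U)$ form a closed set disjoint from $\{u=0\}$. Its dimension is therefore at most $\dim \Lambda \le \dim J'-2$. Its complement in $J'$ has only constant regular functions, so it is mapped to a point of $U$.
\end{proof}

\begin{lemma}
\label{codim}
Let $\gamma$ be the codimension of $F$ in $\Lambda=\langle F \rangle$.
\begin{itemize}
\item[(i)] If $\gamma \le m$, then $F$ is an irreducible component of $X \cap \Lambda$.
\item[(ii)] $H^q(\E_{|F}(-q))=0$ for $q \ge \max\{\gamma,1\}$. In particular $\E_{|F}$ is $0$-regular if $F$ is a linear space or a quadric.
\end{itemize}
\end{lemma}
\begin{proof}
Both $N_{F/X} \cong \O_F^{\oplus (n-m)}$ and $N_{F/\Lambda}$ are subbundles of $N_{F/\P^N}$. On the closed set
$$\{(x,[v]) \in F \times \P^{n-m-1} : v \in (N_{F/\Lambda})_x\}$$
the ample rank $\gamma$ bundle $N_{F/\Lambda} \boxtimes \O(1)$ has a nowhere vanishing section. Hence this set has dimension less than $\gamma$, and so does its image $R=\{x \in F : T_xX \cap \Lambda \ne T_xF\}$. Near $F \setminus R$ we have $X \cap \Lambda=F$. This gives (i).

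For (ii), let $P$ be a general linear space of codimension $q$. It misses $R$, so $\Gamma=F \cap P$ is open and closed in $X \cap \Lambda \cap P$. Set $X_U=f^{-1}(U)$. The maps
$$H^q_{P \cap X_U}(X_U,\E(-q)) \to H^q(X_U,\E(-q)) \to H^q(\E_{|F}(-q))$$
are onto: the first because $X_U \setminus P$ is covered by $q$ affine open sets, the second by generic base change. Let $K$ be as in the proof of Lemma \ref{koszul}. The composition factors through $\HH^q_{P \cap X_U}(X_U,K(-q))$, then through its direct summand $\HH^q_\Gamma(K(-q))$, and finally through $\HH^q(X,K(-q))$. This group is zero by \eqref{K}.
\end{proof}

\begin{defi}
For a $0$-regular bundle $\A$ on $\P^m$ and $0 \le j \le m$ we set
$$\beta_j(\A)=\chi(\A_{|\P^j}(-1))=h^0(\A_{|\P^j}(-1)).$$
We call $\A$ a \emph{Steiner bundle} if it is the cokernel of an injection $\O(-1)^{\oplus a} \to \O^{\oplus b}$, with $a \ge 0$.
\end{defi}

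We have $\beta_0=\rk \A$ and $\beta_1=c_1(\A)$, and $\beta_j=0$ implies $\beta_{j+1}=0$. Restricting to a flag of subspaces gives
\begin{equation}
\label{hilb}
\chi(\A(t))=\sum_{j=0}^m \beta_j \binom{t+m-j}{m-j}.
\end{equation}

\begin{lemma}
\label{steiner}
Let $\A$ be a $0$-regular bundle on $\P^m$, $m \ge 2$, and let $M=\ker(H^0(\A) \otimes \O \to \A)$.
\begin{itemize}
\item[(i)] $M(1)$ is globally generated, and on every line $M$ splits as $\O(-1)^{\oplus \beta_1} \oplus \O^{\oplus(\beta_2+\cdots+\beta_m)}$. The bundle $\A$ is Steiner if and only if $\beta_2=0$.
\item[(ii)] If $H^0(\A^*)=0$ and $\rk \A=m\beta_1$, then $\A$ is Steiner.
\end{itemize}
\end{lemma}
\begin{proof}
$M$ is $1$-regular, $M^*$ is globally generated and $\rk M=\beta_1+\cdots+\beta_m$. This gives (i).

For (ii), since $M(1)$ is globally generated, $h^0(M^*_{|\P^j}(-1))$ is the rank of a maximal trivial summand of $M_{|\P^j}(1)$. For $j \ge 1$ it is at most $\beta_1$. Therefore
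$$\rk M+\rk \A=h^0(\A) \le h^0(M^*) \le \rk M+\sum_{j=1}^m h^0(M^*_{|\P^j}(-1)) \le \rk M+m\beta_1.$$
Equality holds, so $\O(1)^{\oplus \beta_1}$ is a summand of $M^*$. Its complement is trivial, hence zero because $H^0(M)=0$.
\end{proof}

\section{Non-big Ulrich vector bundles in higher dimension}

\subsection{The fibration defined by a non-big bundle}

In this subsection $\E$ is a $0$-regular rank $r$ bundle on $X$ of defect $k \ge 1$.

\begin{lemma}
\label{fib}
There is a fibration $f$ on $X$ whose general fiber $F$ is a Fano manifold with $\Pic(F)=\Z H$, such that $\E_{|F}$ has defect $k$. If $c_1(\E_{|F})=aH$, then $-K_F=(a+k+1)H$. Moreover the variety of lines of $F$ has an irreducible component $\L$ whose lines through a general point $x$ form a smooth irreducible variety $\L_x$ of dimension $a+k-1$.
\end{lemma}
\begin{proof}
Call a line \emph{special} if it lies in some $\Pi_y$ of dimension $k$. The special lines form an irreducible covering family. Let $f$ be the quotient of $X$ by chains of lines in the closure of this family \cite[IV.4.16]{ko}. A $k$-dimensional $\Pi_y$ meeting $F$ lies in $F$, so $\E_{|F}$ has defect $k$.

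The special lines in $F$ form an irreducible family, because $\P(\E_{|F})$ is irreducible. As $F$ is general, they are dense among the lines of the above closure that lie in $F$. Hence $F$ is chain connected by numerically equivalent lines, and $\rho(F)=1$ by \cite[IV.3.13.3]{ko}. Being covered by lines, $F$ is Fano with $\Pic(F)=\Z H$. Adjunction on a general fiber of $\varphi$ gives $K_F$.

The variety of lines of $F$ through a general $x$ is smooth, of pure dimension $a+k-1$. The special ones are parametrized by a projective bundle over an open subset of $\P(\E_x)$. So they single out one irreducible component $\L_x$, which is defined over the function field of $F$. These components, as $x$ varies, give $\L$.
\end{proof}

We set $m=\dim F$ and
$$c=m-a-k, \qquad \hbox{so that} \qquad K_F+(m+1)H=cH.$$
By the Kobayashi--Ochiai theorem, $F$ is a linear space if $c=0$ and a quadric if $c=1$. If $a=0$, then $\E_{|F}$ is trivial and $c=0$. If $a \ge 1$, then $r \ge 2$.

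\begin{prop}
\label{rank}
If $c \ge 2$, then $r \le a$.
\end{prop}
\begin{proof}
Assume that $r>a$. Let $C \subset F$ be a connected reduced curve that is a union of irreducible components of a linear section of $X$. By Lemma \ref{koszul}(ii),
$$0 \le \chi(\E_{|C}(-1))=(a-r)\deg C+r(1-p_a(C)).$$
Therefore
\begin{equation}
\label{curve}
p_a(C)=0 \quad \hbox{and} \quad \deg C \le \frac{r}{r-a} \le a+1.
\end{equation}
The general curve section of $F$ has positive genus, since $c \ge 2$. Hence Lemma \ref{codim}(i) gives
\begin{equation}
\label{big}
\dim \langle F \rangle>2m.
\end{equation}
For general $x \in F$, let $G_x$ be the cone swept out by the lines of $\L_x$. It is irreducible of dimension $a+k \ge a+1$.

\begin{claim}
\label{span}
$G_x$ has codimension at most $a$ in its span.
\end{claim}
\begin{proof}
Suppose not. Take general lines $L_1,\ldots,L_j$ in $\L_x$, with $j \le a+2$. Their span $\Lambda$ has dimension $j$, and each $L_i$ is a component of $G_x \cap \Lambda$, because the other $j-1$ lines are independent modulo the tangent space to $G_x$ along $L_i$.

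By \eqref{curve} there is a least $j \le a+2$ for which the $L_i$ are not all components of $X \cap \Lambda$. By symmetry, none of them is. Let $\Sigma_1,\ldots,\Sigma_s$ be the components of $X \cap \Lambda$ that contain some $L_i$. They are surfaces, by the minimality of $j$.

A general hyperplane of $\Lambda$ is spanned by general points $w_i \in L_i$. Apply Lemma \ref{vert} to $G_x$ and to the span of $j-1$ of these points, which has dimension at most $a$. It shows that the general hyperplane section of each $\Sigma_l$ lies in $F$. Thus $\Sigma_l \subset F$. No $\Sigma_l$ is a cone with vertex $x$, for it would then lie in $G_x \cap \Lambda$. In particular $j \ge 3$.

Now cut with a general hyperplane of $\Lambda$ through $x$. By Bertini's theorem we obtain distinct irreducible and generically reduced curves $C_l \subset \Sigma_l$. Their reduced union is connected and consists of components of a linear section of $X$, so it has arithmetic genus $0$ by \eqref{curve}. Hence the reduced curves $C_l$ are smooth, with independent tangent directions at $x$. This has two consequences. First, $s \le j-1$. Second, each $\Sigma_l$ has multiplicity one at $x$, so it is smooth there and contains at most two of the $L_i$.

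As $s<j$, some pair of the lines lies on a common $\Sigma_l$. By symmetry every pair does. Then $s \ge \binom j2 \ge j$, a contradiction.
\end{proof}

We now use a theorem of Hwang and Mok (see \cite[\S 1]{hm}, \cite[\S 2]{hw}). On a Fano manifold of Picard number one, suppose that the variety of minimal rational tangents at a general point is smooth and irreducible, and that its dimension is at least its codimension in its span. Then the distribution that it spans is integrable, hence is the whole tangent bundle. By Claim \ref{span} this applies to $\L_x$, so
\begin{equation}
\label{nondeg}
\langle G_x \rangle=T_xF.
\end{equation}

Consider a general chain $z_0,z_1,\ldots$, with $z_0$ general in $F$ and $z_{i+1}$ general in $G_{z_i}$. The chains of a given length form an irreducible family, invariant under reversal.

\begin{claim}
\label{chain}
$\dim \langle T_{z_0}F,z_1,\ldots,z_j \rangle=m+j-1$ for $1 \le j \le a+2$.
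\end{claim}
\begin{proof}
Let $\delta \ge 1$ be the least integer such that $z_{\delta+1}$ lies in $R=\langle T_{z_0}F,z_1,\ldots,z_\delta \rangle$. Then $\dim R=m+\delta-1$. The space $R$ contains $G_{z_\delta}$, hence $T_{z_\delta}F$ by \eqref{nondeg}. Comparing dimensions with the reversed chain,
$$R=\langle T_{z_\delta}F,z_{\delta-1},\ldots,z_0 \rangle.$$
So $R$ does not change when $z_0$ moves on the line $\langle z_0,z_1 \rangle$, and it follows that $T_{z_1}F \subseteq R$. Comparing dimensions again, $R=\langle T_{z_1}F,z_2,\ldots,z_{\delta+1} \rangle$.

Repeating the argument, $R$ contains every general continuation of the chain. As $\rho(F)=1$, these continuations fill a dense subset of $F$ \cite[IV.4.14]{ko}. Hence $R=\langle F \rangle$, and \eqref{big} gives $\delta>m+1>a+2$.
\end{proof}

Let $w_j$ be a general point of the line $\langle z_{j-1},z_j \rangle$, for $1 \le j \le a+2$, and let $\Lambda_j=\langle w_1,\ldots,w_j \rangle$. Apply Claim \ref{chain} to the chain $w_j,z_{j-1},\ldots,z_0$. Its span has dimension $j$ and meets $T_{w_j}F$ only along $\langle w_j,z_{j-1} \rangle$. The hyperplane $\Lambda_j$ of this span does not contain that line, so $w_j$ is isolated in $F \cap \Lambda_j$. By Lemma \ref{vert}, applied to $G_{z_{j-1}}$ and $\Lambda_{j-1}$, it is also isolated in $X \cap \Lambda_j$.

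By Lemma \ref{koszul}(i) and induction on $j$, the map $H^0(\E) \to \bigoplus_{j=1}^{a+2}\E_{w_j}$ is onto. It factors through the sections of $\E$ on the chain of $a+2$ lines, which form a space of dimension $r+a(a+2)$. Thus $r(a+1) \le a(a+2)<(a+1)^2$, contradicting $r>a$.
\end{proof}

\subsection{Linear spaces and quadrics}

In this subsection $F$ is $\P^m$ with $m \ge 2$, or $Q_m$ with $m \ge 3$. The bundle $\E$ is a non-big $0$-regular bundle on $F$ itself, with rank $r$, defect $k$ and $c_1(\E)=aH$. We use Notation \ref{not} for $F$.

Assume for the moment that $k=1$, so that $a \ge 1$ and $r \ge 2$. Let $Y^\circ$ be the set of points $y$ for which $\Pi_y$ is a line, and let $Z^\circ=\varphi^{-1}(Y^\circ) \subseteq Z=\P(\E)$. Then $Z^\circ=\P(\V)$, where $\V=\varphi_*\O(H)$ is a rank $2$ bundle on $Y^\circ$. In particular $Y^\circ$ is smooth.

\begin{lemma}
\label{one}
If $k=1$, then $Z \setminus Z^\circ$ has codimension at least two, and $\varphi^*\det \V=e\xi$ for an integer $e \ge 1$. Moreover:
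\begin{itemize}
\item[(i)] If $\ch_2(T_F)+\ch_2(\E)=\lambda H^2$, then $e\lambda=a$.
\item[(ii)] If $e=1$, there is a linear map $\theta : W \to \Lambda^2V$ such that $\theta(y)$ is a Pl\"ucker vector of $\Pi_y$ for all $y \in Y^\circ$. It induces a nonzero morphism $\E^* \to T_{\P^N}(-2)_{|F}$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\Pic(Z)=\Z H \oplus \Z\xi$. A prime divisor $D \subseteq Z \setminus Z^\circ$ misses the general fiber of $\varphi$, so it is a positive multiple of $\xi$. Then $D \cdot H \cdot \xi^{\dim Z-2}>0$, so $\dim \varphi(D) \ge \dim Z-2$. This is impossible, because the fibers over $\varphi(D)$ have dimension at least two.

The class $\varphi^*\det \V$ is trivial on the fibers of $\varphi$ and defines the nonconstant Pl\"ucker map, so it is $e\xi$ with $e \ge 1$. Its sections extend to $Z$, and we get $\theta$ when $e=1$. Since $\theta(\E_x^*) \subseteq x \wedge V$, (ii) follows.

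For (i), let $B$ be a general line in a general fiber of $\pi$. It lies in $Z^\circ$. On the ruled surface $S=\varphi^{-1}(\varphi(B))$ we have $\xi^2=0$, $H\xi=1$ and $H^2=e$. Computing $T_Z$ from both projections gives
$$[\pi^*T_F]+[\pi^*\E^*(\xi)]-[\O]=[T_\varphi]+[\varphi^*T_{Y^\circ}].$$
On $S$ the right hand side has $\ch_2=0$, and the left hand side has $\ch_2=\lambda e-a$.
\end{proof}

If instead $k \ge 2$, a general fiber $\Pi$ of $\varphi$ has trivial normal bundle in $Z$. This gives an exact sequence
\begin{equation}
\label{normal}
0 \to \E^*_{|\Pi}/\O_\Pi \to \O_\Pi^{\oplus \nu(\E)} \to N_{\Pi/F} \to 0.
\end{equation}

The next result is the $0$-regular non-big case of a conjecture of Anghel, Coand\u a and Manolache on globally generated bundles on $\P^m$ with $c_1<m$. For $a \le 4$ it also follows from their classification \cite{acm}.

\begin{prop}
\label{linear}
If $F=\P^m$, then $\E$ is the quotient of one of the bundles (i)--(iii) of Theorem \ref{main} by a trivial subbundle.
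\end{prop}
\begin{proof}
By adjunction $a=m-k$. Let $M$ be the kernel of $W^* \otimes \O \to \E$. Splitting off the kernel of $W \to H^0(M^*)$, we see that $\E$ is the quotient by a trivial subbundle of
$$\operatorname{coker}\big(M \to H^0(M^*)^* \otimes \O\big) \oplus \O^{\oplus s}.$$
So we get (i) if $\E$ is Steiner, and (iii) if $M=T_{\P^m}(-2)$ with $m \ge 5$ odd.

If $k \ge 2$, then \eqref{normal} with $N_{\Pi/F}=\O(1)^{\oplus a}$ gives $\beta_2(\E)=0$. Hence we can assume that $k=1$ and $\beta:=\beta_2(\E)>0$.

\smallskip
\noindent {\bf Step 1}: a bundle on the space of lines through a point.

Let $\sigma : \widetilde F \to F$ be the blow-up of a general point $x$, with exceptional divisor $D$. Let $\tau : \widetilde F \to P \cong \P^a$ be the projection from $x$. Then $\A=\tau_*(\sigma^*\E(-D))$ is locally free of rank $a$, and the higher direct images vanish. For $1 \le j \le m$ we have
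$$H^q(\A(-j))=H^q(\sigma^*\E(-jH+(j-1)D))=H^q(\E(-j)).$$
So $\A$ is $0$-regular, and $\beta_j(\A)=\beta_{j+1}(\E)$ by \eqref{hilb}.

The subbundle $M^*(-1) \subseteq W_1 \otimes \O$ has fiber $z \cdot W$ at $z$. For a line $L$, Serre duality gives
$$A_L:=H^0(\E_{|L}(-1))^* \cong H^0(M^*_{|L}(-1))=\bigcap_{z \in L}z \cdot W.$$
In the same way, as $\omega_\tau=-D-H$, we have $\A^*=\tau_*\sigma^*(M^*(-1)) \subseteq W_1 \otimes \O_P$, with fibers $A_L$.

If $z \cdot y=0$, then $v \cdot y=(v+tz) \cdot y$ for all $t$, so that $v \cdot y \in A_{\langle z,v \rangle}$. We use this twice. First, a general $y \in \E_x^*$ defines a section $v \mapsto v \cdot y$ of $\A^*(1)$, whose zero scheme is the reduced point $[\Pi_y]$. Thus
\begin{equation}
\label{top}
c_a(\A^*(1))=1.
\end{equation}
Second, if $L=\Pi_y$ is a line, then $V \cdot y \subseteq z \cdot W$ for all $z \in L$. Since $\dim V \cdot y=a$,
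\begin{equation}
\label{AL}
A_L=V \cdot y.
\end{equation}

Let $B \subset Z^\circ$ be a general line in $\P(\E_x)$ and let $\psi : B \to P$ be the morphism $y \mapsto [\Pi_y]$. It satisfies $\psi^*\O_P(1)=\O_B(e)$. By \eqref{AL},
$$\psi^*(T_P(-1)) \cong \psi^*\A^* \otimes \O_B(1).$$
This bundle is globally generated of degree $e$ and is contained in $W_1 \otimes \O_B(1)$. So it is $\O_B(1)^{\oplus e} \oplus \O_B^{\oplus (a-e)}$. It follows that $\psi(B)$ spans a $\P^e$, and that
\begin{equation}
\label{split}
\psi^*\A \cong \O_B^{\oplus e} \oplus \O_B(1)^{\oplus (a-e)}, \qquad e\beta=a-e.
\end{equation}

\smallskip
\noindent {\bf Step 2}: the case $e \ge 2$.

The tautological morphism of $\P(\A)$ has linear fibers, because $\A$ is $0$-regular. So the trivial quotients of $\psi^*\A$ extend to $\P^e$. Hence $\A_{|\P^e}=\O^{\oplus e} \oplus \A_1$, where $H^0(\A_1^*)=0$ and $\rk \A_1=e\,c_1(\A_1)$ by \eqref{split}. By Lemma \ref{steiner}(ii), $\A_1$ is Steiner. As $e \ge 2$, we get $\beta_2(\A)=0$, so $\A$ is Steiner with $c_1(\A)=\beta$.

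Then $c_a(\A^*(1))$ is the coefficient of $h^a$ in $(1+h)^{a+\beta}(1+2h)^{-\beta}$. Substituting $h=t/(1-t)$ in the corresponding residue, this equals the coefficient of $t^a$ in $(1-t)^{-1}(1+t)^{-\beta}$. So \eqref{top} reads
$$\sum_{j=0}^a(-1)^j\binom{\beta+j-1}{j}=1.$$
For $\beta \ge 2$ the binomial coefficients strictly increase and the equality fails. Therefore $\beta=1$, $a=2e$ and $m \ge 5$ is odd. Since $\beta_3(\E)=\beta_2(\A)=0$, the globally generated bundle $M(1)$ has rank $m$ and $c_1=1$. As $H^0(M)=0$, it is $T_{\P^m}(-1)$. This is case (iii).

\smallskip
\noindent {\bf Step 3}: the case $e=1$.

Lemma \ref{one}(ii) gives a morphism $\eta : \Omega_{\P^m}(2) \to \E$. Lifting it to the linear presentations, we get a map $W_1 \to \Lambda^3V$ that sends $v \cdot y$ to $v \wedge \theta(y)$. By \eqref{AL} this map is injective on $A_L$ for $L=\Pi_y$, $y \in Y^\circ$. Dually, the map of $a$-dimensional spaces
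\begin{equation}
\label{iso}
H^0(\Omega_{\P^m}(1)_{|L}) \to H^0(\E(-1)_{|L})
\end{equation}
is an isomorphism for these lines. As $L$ varies, both sides form vector bundles on the Grassmannian of lines. They have the same determinant, as one checks on $P$, since $\beta=a-1=\beta_2(\Omega_{\P^m}(2))$. So \eqref{iso} is an isomorphism for every $L$.

On each line, the image of $\eta$ thus contains all positive summands of $\E$, and the cokernel is trivial. Then $\operatorname{coker}\eta$ has constant rank. It is therefore a trivial bundle, and it splits off $\E$. The kernel of $\eta$ is a bundle with $c_1=0$, with no positive summand on any line by \eqref{iso}. So it is trivial on all lines, hence trivial. This is case (ii).
\end{proof}

\begin{prop}
\label{quadric}
If $F=Q_m$, one of the following holds:
\begin{itemize}
\item[(a)] $\E$ is the quotient of a bundle in (iv) of Theorem \ref{main} by a trivial subbundle.
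\item[(b)] $m \ge 5$, $k=1$, $2 \le r \le \frac m2$ and $H^1(\E(-2)) \ne 0$. If moreover $(m,r)=(6,3)$, then $\E$ is as in (v) of Theorem \ref{main}.
\end{itemize}
\end{prop}
\begin{proof}
By adjunction $a=m-1-k$, and $r \ge 2$. Let $g : F \to \P^m$ be a double cover given by a linear projection. The bundle $g_*\E$ is $0$-regular and $H^0(g_*\E(-1))=0$. Riemann--Roch on a conic and on a quadric surface gives
$$\beta_1(g_*\E)=2a-r, \qquad \beta_2(g_*\E)=\ch_2(\E)H^{m-2}.$$

Suppose that $g_*\E$ is Steiner. Then the only possibly nonzero cohomology group of $\E(-1),\ldots,\E(-m)$ is $H^{m-1}(\E(-m))=H^1(\E^*)^*$. In the universal extension
$$0 \to H^1(\E^*)^* \otimes \O_F \to \widetilde\E \to \E \to 0$$
twisted by $\O_F(-m)$, the connecting map on this group is an isomorphism. So $\widetilde\E$ is a non-big Ulrich bundle. By \cite[Thm.~1]{lms2}, those on $Q_m$, $m \ge 3$, are the bundles in (iv). This is case (a).

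Suppose now that $g_*\E$ is not Steiner. Then $\beta_2>0$, and $2a-r \ge 2$ by Remark \ref{std}(iii). So $a \ge 2$ and $m \ge 4$.

If $m=4$, then $a=r=2$ and $k=1$. Let $u,v$ be the degrees of $c_2(\E)$ on the planes of the two rulings. Since $c_2$ and $s_2$ are nef, $0 \le u,v \le 4$. The equation $0=s_4=32-12(u+v)+u^2+v^2$ forces $\{u,v\}=\{0,4\}$. But then $s_3H=16-4(u+v)=0$, contradicting $k=1$.

So $m \ge 5$ and $\ch_2(\E)=\varepsilon H^2$ with $\varepsilon>0$. If $k \ge 2$, then \eqref{normal} gives $\varepsilon=1-\frac a2 \le 0$. Hence $k=1$ and $\ch_2(T_F)=\frac a2H^2$. By Lemma \ref{one}(i) we have $e(\frac a2+\varepsilon)=a$, so $e=1$. Lemma \ref{one}(ii) now gives $H^0(T_{\P^N} \otimes \E(-2)) \ne 0$. By the Euler sequence, used in the same way in \cite{lt}, $H^1(\E(-2)) \ne 0$.

We next show that $K_x=\E_x^* \cap \ker \theta$ is zero for general $x$. If $y \in \E_x^*$ is general and $y' \in K_x$, then $\Pi_{y+ty'}=\Pi_y$ for general $t$. Hence $K_x \subseteq K_z$ for all $z \in \Pi_y$. So the rational map $x \mapsto K_x$ to a Grassmannian of $W$ is constant on the general $\Pi_y$, which misses its indeterminacy locus. As $\Pic(F)=\Z H$, the map is constant. If $K_x \ne 0$, then $\O_F$ is a quotient of $\E$, contradicting $H^m(\E(-m))=0$.

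Thus the lines $\Pi_y$ through a general $x$ sweep out a linear space of dimension $r$ in $F$, and $r \le \frac m2$.

Finally let $(m,r)=(6,3)$, so that $a=4$. Pulling back the Euler sequence we get an extension
\begin{equation}
\label{D}
0 \to \O_F(-1) \to \D \to \E^*(1) \to 0, \qquad c_1(\D)=-2H,
\end{equation}
and a generically injective map $\D \to V \otimes \O_F$ with maximal isotropic image. It defines a nonconstant rational map $\mu$ from $F$ to one of the two six-dimensional quadrics $Q'$ that parametrize the $\P^3$'s of $F$. The tautological bundle on $Q'$ is the dual of a spinor bundle $\cS'$, and $c_1(\cS')=2$. The generic isomorphism $\D \to \mu^*(\cS')^*$ shows that $\mu$ is given by linear forms, and that it is an isomorphism wherever $\mu$ is defined.

If $\mu$ is not an isomorphism, it dominates a linear subspace of $Q'$. This must be a $\P^3$, because the corresponding $\P^3$'s cover $F$. The restriction of $\cS'$ to it is $\O \oplus \Omega_{\P^3}(2)$ or $\O(1) \oplus T_{\P^3}(-1)$ by \cite[Thm.~2.6]{o}. In the first case the $\P^3$'s have a common point and cannot cover $F$. In the second case $h^0(\D^*) \ge 12$, while \eqref{D} and $H^0(\E(-1))=0$ give $h^0(\D^*) \le 8$.

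So $\mu$ is an isomorphism, and $\D^*$ and $\D(1)$ are spinor bundles. By \eqref{D}, $\E^*(2)$ is the quotient of a spinor bundle by a nowhere vanishing section. Such a section identifies $F$ with the variety of planes in $Q_5$, and the quotient with $\U^*$. Hence $\E=\U(2)=\Lambda^2\U^*$.
\end{proof}

\subsection{Proofs}

We will use the following observation. Let $p : X \to B$ be a morphism onto a smooth curve of genus $g$ and let $\E$ be Ulrich. The Leray spectral sequence degenerates, so
\begin{equation}
\label{leray}
R^qp_*\E(-l) \ \hbox{is acyclic for all} \ q \ \hbox{and} \ 1 \le l \le n.
\end{equation}
A nonzero acyclic sheaf on $B$ is locally free and semistable of slope $g-1$.

\begin{proof}[Proof of Theorem \ref{main}]
The bundles (i)--(v) are not big, see Examples \ref{ex1} and \ref{ex2}. By Remark \ref{std}(i) the same holds for their quotients by trivial subbundles. If $\E_{|F}$ is not big, then $\varphi$ is not generically finite, so $\E$ is not big.

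Conversely assume that $\E$ is not big, and let $f$, $F$, $a$, $c$ be as in Lemma \ref{fib}. If $c=0$, then $\E_{|F}$ is $0$-regular by Lemma \ref{codim}(ii). It is trivial if $m=1$, and Proposition \ref{linear} applies if $m \ge 2$.

So let $c \ge 1$, hence $r \ge 2$. Since $\nu(\E) \le n+r-2$, each of our three hypotheses now implies that $\nu(\E) \le 2r+2$. If $F=X$, we get (iv) by \cite[Thm.~1]{lt}. Otherwise
\begin{equation}
\label{bound}
a+c=m-k \le n-1-k=\nu(\E)-r \le r+2.
\end{equation}

\noindent {\bf Case (A)}: $c \ge 2$.

By Proposition \ref{rank} and \eqref{bound}, $c=2$ and $a=r$. So $F$ is a del Pezzo manifold with $\Pic(F)=\Z H$. By \cite{fu} it has degree at most $5$, hence codimension at most $3$ in its span. Lemma \ref{codim}(ii) gives $H^q(\E_{|F}(-q))=0$ for $q \ge 3$.

On $Z=\P(\E_{|F})$ we have
$$\xi-qH=K_Z+(r+1)\xi+(k+1-q)H.$$
So Kodaira vanishing gives the same conclusion for $q=1$, and for $q=2$ if $k \ge 2$. If $q=2$ and $k=1$, then $\xi$ is nef of numerical dimension $\dim Z-1$, and $H^2(K_Z+(r+1)\xi)=0$ by \cite[Ex.~4.3.7]{laz}.

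Hence $\E_{|F}$ is $0$-regular, and so is its direct image under a finite linear projection to $\P^m$. This direct image has $c_1=\chi(\E_{|C}(-1))=(a-r)\deg C=0$, where $C$ is an elliptic curve section of $F$. It is therefore trivial. Thus $\E_{|F}$ is a non-big Ulrich bundle, contradicting \cite[Thm.~1]{lt}.

\smallskip
\noindent {\bf Case (B)}: $c=1$.

By Lemma \ref{codim}(ii) we can apply Proposition \ref{quadric}. In case (b), \eqref{bound} gives $m-3 \le r \le \frac m2$. So $(m,r)$ is $(6,3)$, which is (v), or $(5,2)$. It remains to exclude the latter. There equality holds in \eqref{bound}, so $n=6$ and $a=3$.

The base of $f$ is a curve. A point of indeterminacy of $f$ would lie in the closure of every fiber, so $f$ extends to a morphism $p : X \to B$ onto a smooth projective curve. By specialization, every fiber is chain connected by lines numerically equivalent to those of $F$. Such lines have zero intersection with each component of the fiber, so the fibers are irreducible. They are reduced, as $p$ has a section \cite{ghs}. Since $(\det \E)_{|F}=3H=K_F+8H$, we get
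$$\det \E=K_X+8H+p^*\Delta$$
for a divisor $\Delta$ on $B$. As $r=2$, relative duality gives
$$R^4p_*\E(-6) \cong (R^1p_*\E(-2))^* \otimes \omega_B(\Delta).$$
Both direct images are nonzero by Proposition \ref{quadric}(b), and both have slope $g-1$ by \eqref{leray}. So $\deg \Delta=0$. This contradicts the equality $c_1(\E)H^5=(K_X+7H)H^5$, which holds for every rank $2$ Ulrich bundle on a sixfold.
\end{proof}

In the remaining proofs we use the relative Beilinson spectral sequence on a linear $\P^m$-bundle,
\begin{equation}
\label{beil}
E_1^{-i,q}=\Omega^i_{X/B}(i+1) \otimes p^*R^qp_*\E(-1-i) \Rightarrow \E, \qquad 0 \le i \le m.
\end{equation}
Here $\Omega^m_{X/B}(m+1)=p^*\det \F$. For $B=\P^1$, the twisted bundles of relative forms are the building blocks of all Ulrich bundles by \cite{ahmp}.

\begin{proof}[Proof of Corollary \ref{scroll}]
For $1 \le l \le m+1$, the only nonzero direct image of $\Omega^i_{X/B}(i+1-l)$ is $R^ip_*\Omega^i_{X/B}=\O_B$. So both ends of \eqref{ext} are Ulrich, and so is $\E$. On a fiber the sequence splits, as $\E$ is globally generated, and we get one of the bundles (i)--(iii) of Theorem \ref{main}.

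Conversely, by Lemma \ref{codim}(ii) and Proposition \ref{linear}, the restriction of $\E$ to a general fiber is the quotient of $\Omega^j(j+1)^{\oplus t} \oplus \O^{\oplus s}$ by a trivial subbundle, with $(j,t)$ one of the pairs in the statement. By \eqref{leray}, the only possibly nonzero terms in \eqref{beil} come from the acyclic bundles
$$\G=R^jp_*\E(-1-j), \qquad \G'=R^mp_*\E(-1-m), \qquad \G''=R^{m-1}p_*\E(-1-m),$$
and $\rk \G=t$. The term with $\G''$ has total degree $-1$, so it injects into the term with $\G$. As $p_*\Omega^j_{X/B}(j+1)=\Lambda^{j+1}\F$, this injection corresponds to a map
$$\G'' \otimes \G^* \to \Lambda^{m-j}\F^*.$$
The source is semistable of slope $0$ and the target has ample dual, so the map is zero. Hence $\G''=0$, and \eqref{beil} gives \eqref{ext}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{four}]
By \cite[Thm.~1]{lms1}, a non-big Ulrich bundle with $c_1(\E)^4>0$ is as in (i), or is in one of the following three situations. In each of them we prove both implications.

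\smallskip
\noindent {\bf Case (xii)}: $X$ is a linear $\P^3$-bundle over a curve, and $\E$ is neither big nor trivial on the fibers.

Corollary \ref{scroll} gives (ii).

\smallskip
\noindent {\bf Case (xiii)}: $X$ is a linear $\P^2$-bundle over a surface, and $\E$ is $\Omega_{\P^2}(2) \oplus \O^{\oplus (r-2)}$ on every fiber.

Here \eqref{beil} gives \eqref{ext} with $j=1$, the line bundle $\G=R^1p_*\E(-2)$ and the bundle $\G'=R^2p_*\E(-3)$. For any such extension, the only other nonzero direct image of $\E(-1),\ldots,\E(-4)$ is $R^2p_*\E(-4)$. It is an extension of $\G' \otimes \F^*$ by $\G \otimes R^2p_*\Omega_{X/B}(-2)=\G \otimes \Lambda^2\F^*$. So $\E$ is Ulrich if and only if these three bundles are acyclic. This is (iii).

\smallskip
\noindent {\bf Case (xiv)}: $p : X \to B$ is a quadric fibration over a curve, and $\E$ is a spinor bundle on the general fiber.

The fibers of $p$ are integral quadrics in the $\P^4$-bundle $\P(p_*\O_X(1))$. So $\O_X(1)=\det \E \otimes p^*\mathcal N$ for a line bundle $\mathcal N$. By \eqref{leray}, all direct images of $\E(-1),\E(-2),\E(-3)$ vanish. Hence $\E$ is Ulrich on every fiber, and it is a quotient of $p^*\W$, where $\W=p_*\E$ has rank $4$.

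The map $\Lambda^2\W \to p_*\det \E$ is onto at every point. Otherwise some fiber would map finitely onto a linear $\P^3$ in the Grassmannian $Q_4$, which is absurd. Its kernel $\mathcal M$ is then a line subbundle. So $X$ embeds in the zero locus of $\mathcal M \to \det \cQ$, and equals it because the fibers of both are quadrics in $\P^4$.

For any such zero locus, consider the exact sequences
$$0 \to \cQ \otimes (\det \cQ)^{-l-1} \otimes \mathcal M \to \cQ \otimes (\det \cQ)^{-l} \to \E(-l) \otimes p^*\mathcal N^l \to 0.$$
On the Grassmannian, $\cQ \otimes (\det \cQ)^{-l}$ is acyclic for $1 \le l \le 4$. The relative canonical bundle is $(\det \W)^2 \otimes (\det \cQ)^{-4}$. By duality, the only nonzero direct image of $\E(-1),\ldots,\E(-4)$ is
$$R^3p_*\E(-4)=\W^* \otimes (\det \W)^{-2} \otimes \mathcal M \otimes \mathcal N^{-4}.$$
So $\E$ is Ulrich exactly when this bundle is acyclic. This is (iv).

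In all cases $\E$ is not big, because its restriction to a general fiber is not.
\end{proof}

\section{Examples}

Let $B$ be a smooth curve, let $L$ be a very ample line bundle and let $\G$ be an acyclic line bundle on $B$. We polarize $X=B \times F$ by $L \boxtimes \O_F(1)$.

\begin{example} (cases (i)--(iv) in Theorem \ref{main})
\label{ex1}

The bundle in (i) is not big, since its Segre polynomial is $(1+H)^a$ with $a<m$. The tautological morphism of $\Omega_{\P^m}(2)$ is a $\P^1$-bundle over the Grassmannian of lines. For $\Omega^{m-2}_{\P^m}(m-1)=\Lambda^2(T_{\P^m}(-1))$, the spaces $\Pi_y$ are kernels of skew-symmetric forms in $m+1$ variables, so they have odd dimension when $m$ is odd. Corollary \ref{scroll} realizes (i)--(iii) on every linear $\P^m$-bundle over a curve.

If $\E_0$ is as in (iv), then it is Ulrich and not big by \cite[Thm.~1]{lms2}. By the K\"unneth formula, $(\G \otimes L^{m+1}) \boxtimes \E_0$ is Ulrich on $B \times Q_m$.
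\end{example}

\begin{example} (case (v) in Theorem \ref{main})
\label{ex2}

Let $\E_0=\Lambda^2\U^*$ on $Q_6$. The eightfold $\P(\E_0)$ parametrizes the flags formed by a line and a plane in $Q_5$. Its tautological morphism maps it onto the seven-dimensional variety of lines of $Q_5$, so $\E_0$ is not big. There is an exact sequence
$$0 \to \E_0 \to \cS'(1) \to \O_{Q_6}(2) \to 0.$$
It shows that $\E_0(-l)$ is acyclic for $3 \le l \le 7$. The same holds for $l=1$, since $H^0(\E_0(-1))=0$ and $h^0(\cS')=h^0(\O_{Q_6}(1))=8$. By the K\"unneth formula, $(\G \otimes L^2) \boxtimes \E_0$ is a non-big rank $3$ Ulrich bundle on $B \times Q_6$. Its restriction to a fiber is not Ulrich, as $H^1(\E_0(-2)) \ne 0$.
\end{example}

\end{document}
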